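\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\Pol{\mathcal{P}}
\newcommand\1{\mathbf{1}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\begin{document}

\title[Sets of isomorphism in $L^p$ spaces]
{Every set of positive measure is a set of isomorphism in $L^p$ spaces, $1 \le p < 2$}
\author{Claude}
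\date{Autonomous unpublished manuscript}


\begin{abstract}
Bourgain and Tzafriri proved in 1987 that for every set $E \subset \mathbb{T}$ of positive measure there is a set of integers $\Lambda$ of positive density, such that the $L^2$ norm of any function with spectrum in $\Lambda$ is controlled by its $L^2$ norm on $E$. They also showed that this is false in $L^p$ for $p>2$. We settle the remaining range $1 \le p < 2$, where the answer turns out to be positive. One set $\Lambda$ serves all these values of $p$, and its density can be arbitrarily close to the measure of $E$, which is optimal. The result holds in every dimension, with constants that do not depend on $E$.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
Let $m$ be the normalized Lebesgue measure on $\T^d = \R^d / \Z^d$, and write $e_n(x) = e^{2\pi i \dotprod{n}{x}}$. For $\Lambda \subset \Z^d$, let $\Pol(\Lambda)$ be the linear span of $\{e_n\}$, $n \in \Lambda$. The \emph{density} of $\Lambda$ is
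\begin{equation}
D(\Lambda) = \lim_{N \to \infty} \frac{|\Lambda \cap I_N|}{|I_N|},
\quad I_N = \{-N, \dots, N\}^d,
\end{equation}
whenever the limit exists. A measurable set $E \subset \T^d$ is called a \emph{set of isomorphism} in $L^p$ for the spectrum $\Lambda$ if there is a constant $C$ such that
\begin{equation}
\label{eq:iso}
\|f\|_{L^p(\T^d)} \le C \|f\|_{L^p(E)}, \quad f \in \Pol(\Lambda).
\end{equation}
The problem of harmonic density asks how large $\Lambda$ can be for a given set $E$.

Answering a question of Schachermayer, Bourgain and Tzafriri \cite{BT87} proved that every $E \subset \T$ of positive measure is a set of isomorphism in $L^2$ for some $\Lambda$ with $D(\Lambda) \ge c \, m(E)$. This was one of the first applications of their restricted invertibility theorem. Vershynin \cite[Theorem 1.5]{Ver00} improved the density to $(1-\eps) m(E)$. After the solution of the Kadison--Singer problem \cite{MSS15} it also became known that $\Lambda$ can be chosen with bounded gaps, see \cite{BL19}.

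\subsection{}
For $p>2$ the situation is different. It was shown in \cite{BT87} that a spectrum of positive density then exists only if finitely many translates of $E$ cover the circle up to measure zero. In particular, there is no such spectrum if $E$ is closed and nowhere dense.

This leaves the range $1 \le p < 2$, where, as far as we know, the problem has remained open. The obvious approaches fail when $E$ is closed and nowhere dense. A periodic set $\Lambda$ requires finitely many translates of $E$ to cover the circle, while a set whose elements are selected independently at random contains arbitrarily long intervals. Nor can one pass through $L^2$, since the $L^p$ and $L^2$ norms are never equivalent on $\Pol(\Lambda)$ if $\Lambda$ has positive density.

We prove that the answer is nevertheless positive, in a sharp form.

\begin{thm}
\label{thm:main}
Let $E \subset \T^d$ be a measurable set of positive measure, and let $0 < \eps < 1$. There exists $\Lambda \subset \Z^d$ with $D(\Lambda) \ge (1-\eps) m(E)$, such that for every $1 \le p < 2$,
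\begin{equation}
\label{eq:main}
\int_{\T^d} |f|^p \le \frac{C(p,\eps)}{m(E)} \int_E |f|^p, \quad f \in \Pol(\Lambda).
\end{equation}
The constant $C(p,\eps)$ depends neither on $E$ nor on $d$.
\end{thm}

Together with \cite{BT87}, this completes the picture on the circle: every set of positive measure is a set of isomorphism in $L^p$ for some spectrum of positive density if and only if $p \le 2$. The density in \thmref{thm:main} cannot exceed $m(E)$, see Section~\ref{sec:sharp}. The factor $1/m(E)$ is optimal too, as a single exponential shows.

By duality we obtain an extension theorem.

\begin{thm}
\label{thm:ext}
Let $E \subset \T^d$ be measurable, and let $0 < \eps < 1$. There exists $\Sigma \subset \Z^d$ with $D(\Sigma) \le m(E) + \eps$ that has the following property. If $2 < q \le \infty$, then every $h \in L^q(E)$ coincides a.e.\ on $E$ with a function $H \in L^q(\T^d)$ such that $\ft{H}$ is supported in $\Sigma$ and $\|H\|_{L^q(\T^d)} \le C(q,\eps) \|h\|_{L^q(E)}$.
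\end{thm}

This may be viewed as an $L^q$ counterpart of the existence of exponential frames of small density in $L^2(E)$, see \cite{NOU16}, \cite{BV24}. Note that $E$ is allowed to be a dense open set of small measure.

\subsection{}
Our argument loosely resembles the recent proof by Lev and Tselishchev \cite{LT26} that for $p>2$ there are no unconditional Schauder frames of exponentials in $L^p$ on a set of finite measure. There too the difficult sets are those with empty interior. Their proof moves an estimate from $E$ to the whole torus by averaging over translations. It then makes a second average small, using the fact that the norm of the Dirichlet kernel grows with an exponent different from that in $L^2$.

We use averaging and a kernel estimate for a construction rather than for an obstruction, with the kernel placed on the other side of the Fourier transform. If a Bohr set of density $2/L$ is removed from the spectrum, then $f(x)$ becomes a linear combination of essentially $L$ other values of $f$. In an estimate for $|f(x)|^p$, the kernel of this relation costs a factor $L^{p-1}$. Averaging $K$ independent relations reduces the cost to about $L^{p-1}/K$, and removes frequencies of density at most $2K/L$. Both numbers are small if
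\begin{equation}
\label{eq:window}
L^{p-1} \ll K \ll L,
\end{equation}
which is possible exactly when $p<2$. The averaging fails on an exceptional set, but this set is so small that the procedure can be iterated.

The gap \eqref{eq:window} also underlies Katznelson's sets of uniqueness of positive measure for $\ell^p$, $p<2$ \cite{Kat64}, and our $\Lambda$ resembles his sets, transplanted to the dual group. The density close to $m(E)$ comes from a separate argument based on Jensen's formula. The proof uses neither the $L^2$ theorem nor restricted invertibility.

\subsection*{Disclosure of AI usage}
The proofs and the text of this paper were produced by an AI model.


\section{Preliminaries}

Throughout the paper, $\|f\|_p$ is the norm in $L^p(\T^d)$, and $\|t\|$ is the distance from $t \in \R$ to the nearest integer. We may and do assume that all subsets of $\T^d$ are Borel.

\subsection{}
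We will sample functions along random arithmetic progressions.

\begin{lem}
\label{lem:indep}
Let $\beta$ be uniformly distributed in $\T^d$. For fixed $x \in \T^d$ and a nonzero integer $l$, the point $x + l\beta$ is uniformly distributed. If $x$ is also uniformly distributed and is independent of $\beta$, then the points $x + l\beta$, $l \in \Z$, are uniformly distributed and pairwise independent.
\end{lem}

\begin{proof}
The first claim holds because multiplication by $l \ne 0$ preserves $m$. For the second, note that $y = x + l\beta$ is uniformly distributed and independent of $\beta$, and apply the first claim to $x + l'\beta = y + (l'-l)\beta$.
\end{proof}

\subsection{}
For $\beta \in \T^d$, $\gamma \in \T$ and $0 < \rho \le 1$, consider the \emph{Bohr set}
\begin{equation}
B(\beta, \gamma, \rho) = \{ n \in \Z^d : \| \dotprod{n}{\beta} + \gamma \| \le \rho/2 \}.
\end{equation}
We call $\gamma$ its \emph{phase} and $\rho$ its \emph{width}. All our estimates will hold for arbitrary phases. This freedom is needed since we remove infinitely many Bohr sets, and density is not countably subadditive.

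\begin{lem}
\label{lem:density}
Given $\beta_i \in \T^d$ and $0 < \rho_i \le 1$, $i = 0,1,2,\dots$, there are phases $\gamma_i$ such that the set
\begin{equation}
\label{eq:lambda}
\Lambda = B(\beta_0, \gamma_0, \rho_0) \setminus \bigcup_{i \ge 1} B(\beta_i, \gamma_i, \rho_i)
\end{equation}
has a density, and $D(\Lambda) \ge \rho_0 (1 - \sum_{i \ge 1} \rho_i)$.
\end{lem}

\begin{proof}
Let $\mu$ be the product measure on the space of all sequences $\gamma = (\gamma_i)$. The maps $T_n \gamma = (\gamma_i + \dotprod{n}{\beta_i})$ define an action of $\Z^d$ that preserves $\mu$. We have $n \in \Lambda$ if and only if $T_n \gamma$ belongs to
\[
W = \{ \gamma : \|\gamma_0\| \le \rho_0/2, \ \|\gamma_i\| > \rho_i/2 \text{ for all } i \ge 1 \}.
\]
By the pointwise ergodic theorem for $\Z^d$ actions (see \cite[Chapter 6]{Kre85}), $D(\Lambda)$ exists for a.e.\ $\gamma$, and its mean is
\[
\mu(W) = \rho_0 \prod_{i \ge 1} (1 - \rho_i) \ge \rho_0 \Big(1 - \sum_{i \ge 1} \rho_i\Big).
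\]
It remains to take a $\gamma$ for which $D(\Lambda)$ is at least this mean.
\end{proof}

\subsection{}
We also need a quantitative form of the classical fact that an entire function of exponential type cannot have too many zeros. Let $0 < \eps < 1$ be fixed.

\begin{definition}
For $R \ge 1$, a set $S \subset (-R,R) \setminus \{0\}$ is called \emph{$R$-admissible} if the distance between any two of its points is at least $R^{-2}$, and
\begin{equation}
\label{eq:admissible}
\sum_{s \in S} \log \frac{R}{|s|} \ge (2-\eps) R.
\end{equation}
\end{definition}

For an entire function $v$ we denote
\begin{equation}
M_R(v) = \frac1{2\pi} \int_0^{2\pi} |v(Re^{i\theta})| \, e^{-\pi (1-\eps) R |\sin \theta|} \, d\theta.
\end{equation}

\begin{lem}
\label{lem:jensen}
There is a constant $A(R) \ge 1$ such that for every $R$-admissible set $S$ and every entire function $v$,
\begin{equation}
\label{eq:jensen}
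|v(0)| \le A(R) \max_{s \in S} |v(s)| + e^{-\eps R} M_R(v).
\end{equation}
\end{lem}

\begin{proof}
Let $Q$ be the Lagrange polynomial that interpolates $v$ on $S$. We have $|S| \le 2R^3+1$, and each of the basic Lagrange polynomials is bounded by $(2R^3)^{|S|-1}$ in the disk $|z| \le R$. Hence $|Q| \le \frac12 A(R) \max_S |v|$ in this disk, for a suitable $A(R)$.

The function $g = v - Q$ vanishes on $S$. If $g(0) \ne 0$, then Jensen's formula gives
\[
\log |g(0)| + \sum_{s \in S} \log \frac{R}{|s|}
\le \frac1{2\pi} \int_0^{2\pi} \log |g(Re^{i\theta})| \, d\theta
\le 2(1-\eps) R + \log M_R(g).
\]
In the second inequality we used the concavity of the logarithm, and the fact that the mean of $\pi |\sin \theta|$ equals $2$. By \eqref{eq:admissible} we get $|g(0)| \le e^{-\eps R} M_R(g)$, which is also true if $g(0)=0$. Therefore
\[
|v(0)| \le |Q(0)| + e^{-\eps R} \big( M_R(Q) + M_R(v) \big),
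\]
and \eqref{eq:jensen} follows.
\end{proof}


\section{Averaging over translations}

\subsection{}
We begin with the relation created by the removal of one Bohr set. For an integer $L \ge 4$, let
\begin{equation}
w_0 = 1, \quad w_l = \Big( \frac{\sin (\pi l / L)}{\pi l / L} \Big)^2, \quad l \in \Z \setminus \{0\}.
\end{equation}
These numbers are the Fourier coefficients of a triangle function:
\begin{equation}
\label{eq:triangle}
\sum_{l \in \Z} w_l e^{2\pi i l t} = L \max \{ 1 - L \|t\|, 0 \}.
\end{equation}
They satisfy
\begin{equation}
\label{eq:weights}
0 \le w_l \le 1, \quad \sum_{l \in \Z} w_l = L, \quad \sum_{|l| > L^3} w_l \le \frac1L.
\end{equation}

Suppose that the spectrum of a trigonometric polynomial $f$ is disjoint from the set $B(\beta, \gamma, 2/L)$. Then \eqref{eq:triangle} vanishes at $t = \dotprod{n}{\beta} + \gamma$ for every frequency $n$ of $f$, and so
\begin{equation}
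\label{eq:relation}
\sum_{l \in \Z} w_l e^{2\pi i l \gamma} f(x + l\beta) = 0, \quad x \in \T^d.
\end{equation}
Let $1 \le p \le 2$. We isolate the term $l=0$ in \eqref{eq:relation}, and apply H\"older's inequality and \eqref{eq:weights} to the terms with $0 < |l| \le L^3$. This yields
\begin{equation}
\label{eq:pointwise}
|f(x)|^p \le 2 L^{p-1} \sum_{0 < |l| \le L^3} |f(x + l\beta)|^p + 2 \Phi(x)^p,
\end{equation}
where $\Phi(x) = \sum_{|l| > L^3} w_l |f(x + l\beta)|$. By Minkowski's inequality, $\|\Phi\|_p \le L^{-1} \|f\|_p$.

\subsection{}
We now average \eqref{eq:pointwise} over $K$ different values of $\beta$. They will be chosen so that, outside a very small set, each point of the torus is used only a bounded number of times.

\begin{lem}
\label{lem:step}
Let $L, K, r$ be positive integers with $L \ge 4$ and $2r \le K \le L$, and let $F \subset \T^d$ satisfy $m(F) \le L^{-6}$. Then there exist $\beta_1, \dots, \beta_K \in \T^d$ and a set $F' \subset \T^d$ with $m(F') \le L^{-r}$, such that the following holds for arbitrary phases $\gamma_k$. If the spectrum of a trigonometric polynomial $f$ is disjoint from $B(\beta_k, \gamma_k, 2/L)$ for all $1 \le k \le K$, then
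\begin{equation}
\label{eq:step}
\int_F |f|^p \le \frac{8 r L^{p-1}}{K} \|f\|_p^p + 5L \int_{F'} |f|^p, \quad 1 \le p \le 2.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta_1, \dots, \beta_K$ be independent and uniformly distributed, and define
\[
V_k = \bigcup_{0 < |l| \le 2L^3} (F + l\beta_k), \quad
F' = \Big\{ x \in \T^d : \sum_{k=1}^K \1_{V_k}(x) \ge r \Big\}.
\]
For a fixed $x$, the events $\{x \in V_k\}$ are independent. By \lemref{lem:indep}, each of them has probability at most $4L^3 m(F) \le 4L^{-3}$. Fubini's theorem then gives
\[
\EE \, m(F') \le \binom{K}{r} (4L^{-3})^r \le (4L^{-2})^r \le L^{-r}.
\]
We fix $\beta_1, \dots, \beta_K$ for which $m(F') \le L^{-r}$.

Let $U_k = F \setminus V_k$. The translates $U_k + l\beta_k$, $0 < |l| \le L^3$, are contained in $V_k$. They are also pairwise disjoint. Indeed, if $x + l\beta_k = x' + l'\beta_k$ with $x, x' \in U_k$ and $l \ne l'$, then $x = x' + (l'-l)\beta_k$ belongs to $V_k$, which is impossible. So if we integrate \eqref{eq:pointwise} with $\beta = \beta_k$ over $U_k$, we get
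\begin{equation}
\label{eq:onek}
\int_{U_k} |f|^p \le 2 L^{p-1} \int_{V_k} |f|^p + 2 L^{-p} \|f\|_p^p.
\end{equation}

By the definition of $F'$,
\[
\sum_{k=1}^K \1_{V_k} \le r + K \1_{F'}, \qquad
\sum_{k=1}^K \1_{U_k} \ge (K-r) \1_{F \setminus F'} \ge \frac{K}{2} \, \1_{F \setminus F'}.
\]
Hence, summing \eqref{eq:onek} over $k$ and dividing by $K/2$, we obtain
\[
\int_{F \setminus F'} |f|^p \le \Big( \frac{4 r L^{p-1}}{K} + 4 L^{-p} \Big) \|f\|_p^p
+ 4 L^{p-1} \int_{F'} |f|^p.
\]
We add $\int_{F'} |f|^p$ to both sides. Since $L^{-p} \le 1/K$ and $4L^{p-1} + 1 \le 5L$, this proves \eqref{eq:step}.
\end{proof}


\section{Sets of small measure}

The exponent $r$ in \lemref{lem:step} may be large, while the factor in front of $\int_{F'} |f|^p$ does not depend on it. This allows us to eliminate the exceptional set by iteration.

\begin{lem}
\label{lem:small}
Given $1 \le p_0 < 2$ and $0 < \tau < 1$, there is $\eta = \eta(p_0, \tau) > 0$ with the following property. For every $F \subset \T^d$ with $m(F) \le \eta$, there exist a sequence of points $\beta_i \in \T^d$ and widths $\rho_i$ with $\sum_i \rho_i \le \tau$, such that for arbitrary phases $\gamma_i$ we have
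\begin{equation}
\label{eq:small}
\int_F |f|^p \le \tau \|f\|_p^p, \quad 1 \le p \le p_0,
\end{equation}
for every trigonometric polynomial $f$ whose spectrum is disjoint from all the sets $B(\beta_i, \gamma_i, \rho_i)$.
\end{lem}

The lemma is false in $L^2$. Indeed, if $\Lambda$ has density close to $1$, then most of the $L^2$ mass of $\sum_{n \in \Lambda \cap I_N} e_n$ lies near the origin. This is the only step of the proof where the assumption $p<2$ is used.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $\alpha = 1 - p_0/2 > 0$. Choose an integer $a \ge 1 + 4/\alpha$ and put $r = 6a$. Starting from an integer $L_0 \ge 5$, define
\[
L_{j+1} = L_j^a, \quad K_j = \lceil L_j^{1-\alpha} \rceil, \quad j = 0,1,2,\dots.
\]
We take $L_0 = L_0(p_0, \tau)$ so large that $K_0 \ge 2r$ and
\begin{equation}
\label{eq:largeL}
8r \sum_{j=0}^\infty L_j^{-\alpha/2} \le \tau,
\end{equation}
and we set $\eta = L_0^{-6}$. Note that $2r \le K_j \le L_j$ for all $j$.

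Let $F_0 = F$. Suppose that a set $F_j$ with $m(F_j) \le L_j^{-6}$ has been defined. We apply \lemref{lem:step} to $F_j$ with the parameters $L_j, K_j, r$, and denote the resulting exceptional set by $F_{j+1}$. Then $m(F_{j+1}) \le L_j^{-r} = L_{j+1}^{-6}$, so the induction continues. The $j$'th step contributes $K_j$ points $\beta_i$, each with the width $2/L_j$. By \eqref{eq:largeL}, the sum of all the widths is
\[
\sum_{j=0}^\infty \frac{2K_j}{L_j} \le 4 \sum_{j=0}^\infty L_j^{-\alpha} \le \tau.
\]

Now let $f$ be as in the statement, and let $1 \le p \le p_0$. We have $L_j^{p-1}/K_j \le L_j^{-\alpha}$ and $5L_j \le L_j^2$, so \eqref{eq:step} implies
\begin{equation}
\label{eq:recursion}
\int_{F_j} |f|^p \le 8r L_j^{-\alpha} \|f\|_p^p + L_j^2 \int_{F_{j+1}} |f|^p.
\end{equation}
The factors which accumulate when \eqref{eq:recursion} is iterated satisfy
\[
L_0^2 L_1^2 \cdots L_{j-1}^2 = L_0^{2(a^j-1)/(a-1)} \le L_j^{2/(a-1)} \le L_j^{\alpha/2}.
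\]
Consequently, for every $J$,
\[
\int_F |f|^p \le 8r \sum_{j=0}^{J-1} L_j^{-\alpha/2} \|f\|_p^p + L_J^{\alpha/2} \int_{F_J} |f|^p.
\]
The last term is at most $L_J^{\alpha/2 - 6} \|f\|_\infty^p$, which tends to zero as $J \to \infty$. In view of \eqref{eq:largeL}, we arrive at \eqref{eq:small}.
\end{proof}


\section{Sampling along a random progression}
\label{sec:sampling}

Thanks to \lemref{lem:small}, it is enough to control $f$ outside a set of small measure. We will show that a single Bohr set of width close to $m(E)$ achieves this.

Fix $0 < \eps < 1$ and a set $E \subset \T^d$ of measure $\delta = m(E) > 0$. For $x, \beta \in \T^d$ and $R \ge 1$, let
\begin{equation}
S(x, \beta, R) = \{ \delta l : l \in \Z, \ 0 < \delta |l| < R, \ x + l\beta \in E \}.
\end{equation}
This set records the visits of a progression to $E$, scaled so that on average there is one visit per unit length. Denote by $G(\beta, R)$ the set of all $x \in \T^d$ for which $S(x, \beta, R)$ is $R$-admissible.

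\subsection{}
We first check that $G(\beta, R)$ is typically almost the whole torus.

\begin{lem}
\label{lem:typical}
If $R$ is sufficiently large, depending only on $\eps$, then
\begin{equation}
\label{eq:typical}
\int_{\T^d} m \big( \T^d \setminus G(\beta, R) \big) \, d\beta \le \frac{18}{\eps^2 R}.
\end{equation}
\end{lem}

\begin{proof}
The left hand side is the probability that $S = S(x, \beta, R)$ is not $R$-admissible, where $x$ and $\beta$ are independent and uniformly distributed. By \lemref{lem:indep}, the events $\{x + l\beta \in E\}$ are pairwise independent, and each has probability $\delta$.

There are at most $2R/\delta$ integers $l$ with $0 < \delta |l| < R$. For each of them, there are at most $R^{-2}/\delta$ integers $l' > l$ with $\delta (l'-l) < R^{-2}$. Each such pair contributes two points to $S$ with probability at most $\delta^2$. So the separation condition fails with probability at most $2/R$.

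Next, consider the random variable $Y = \sum_{s \in S} \log (R/|s|)$. Comparing sums with integrals and using $\delta \le 1$, we find that
\[
\EE \, Y = 2 \sum_{0 < \delta l < R} \delta \log \frac{R}{\delta l}
\ge 2 \int_1^R \log \frac{R}{t} \, dt = 2 (R - 1 - \log R).
\]
By pairwise independence,
\[
\operatorname{Var} Y \le 2 \sum_{0 < \delta l < R} \delta \log^2 \frac{R}{\delta l}
\le 2 \int_0^R \log^2 \frac{R}{t} \, dt = 4R.
\]
For large $R$ we have $\EE \, Y \ge (2 - \eps/2) R$, and Chebyshev's inequality shows that \eqref{eq:admissible} fails with probability at most $16/(\eps^2 R)$. Adding the two probabilities gives \eqref{eq:typical}.
\end{proof}

\subsection{}
On the set $G(\beta, R)$, a polynomial with spectrum in a Bohr set can be estimated by its values on $E$.

\begin{lem}
\label{lem:sampling}
If $R$ is sufficiently large, depending only on $\eps$, then for all $\beta \in \T^d$, $\gamma \in \T$ and $1 \le p \le 2$, and for every $f \in \Pol(B(\beta, \gamma, (1-\eps)\delta))$,
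\begin{equation}
\label{eq:sampling}
\int_{G(\beta, R)} |f|^p \le \frac{4 R A(R)^2}{\delta} \int_E |f|^p + \frac14 \|f\|_p^p.
\end{equation}
\end{lem}

\begin{proof}
For each frequency $n$ of $f$, let $\xi_n$ be the real number which is congruent to $\dotprod{n}{\beta} + \gamma$ modulo $1$ and satisfies $|\xi_n| \le (1-\eps)\delta/2$. Define
\[
v_x(z) = \sum_n \ft{f}(n) e_n(x) e^{2\pi i \xi_n z / \delta}, \quad x \in \T^d, \ z \in \mathbb{C}.
\]
For each $x$ this is an entire function of exponential type at most $\pi(1-\eps)$, and
\begin{equation}
\label{eq:values}
v_x(\delta l) = e^{2\pi i l \gamma} f(x + l\beta), \quad l \in \Z.
\end{equation}

We claim that there is a constant $C_\eps$, depending only on $\eps$, such that
\begin{equation}
\label{eq:growth}
\Big( \int_{\T^d} |v_x(z)|^p \, dx \Big)^{1/p} \le C_\eps \, e^{\pi (1-\eps) |\operatorname{Im} z|} \, \|f\|_p,
\quad z \in \mathbb{C}.
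\end{equation}
To see this, fix a smooth function $\psi$ supported in $(-\frac12, \frac12)$, such that $\psi(\xi) = 1$ for $|\xi| \le (1-\eps)/2$. Put $k(u) = \int \psi(\xi) e^{2\pi i u \xi} \, d\xi$ and $C_\eps = \sup_{u \in \R} \sum_l |k(u-l)|$, which is finite. Expanding $\psi(\xi) e^{2\pi i \xi u}$ in a Fourier series on $[-\frac12, \frac12]$, we get
\[
e^{2\pi i \xi u} = \sum_{l \in \Z} k(u-l) e^{2\pi i \xi l}, \quad |\xi| \le (1-\eps)/2, \ u \in \R.
\]
Since $\delta \le 1$, this applies to every $\xi_n$, so $v_x(\delta u) = \sum_l k(u-l) v_x(\delta l)$. By \eqref{eq:values} and Minkowski's inequality, \eqref{eq:growth} holds for real $z$.

Now let $g$ be any function in the unit ball of the dual space of $L^p(\T^d)$. The entire function $z \mapsto \int v_x(z) g(x) \, dx$ has exponential type at most $\pi(1-\eps)$, and is bounded on $\R$ by $C_\eps \|f\|_p$. By the Phragm\'en--Lindel\"of principle (see \cite[Chapter 2]{You01}), it is bounded at every $z$ by the right hand side of \eqref{eq:growth}. Taking the supremum over $g$ proves the claim.

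Let $\Psi(x) = M_R(v_x)$. Then $\|\Psi\|_p \le C_\eps \|f\|_p$, by \eqref{eq:growth} and Minkowski's integral inequality. For $x \in G(\beta, R)$ we apply \lemref{lem:jensen} to $v_x$ and the set $S(x, \beta, R)$. Using \eqref{eq:values}, we obtain
\[
|f(x)|^p \le 2 A(R)^2 \sum_{0 < \delta |l| < R} \1_E(x + l\beta) |f(x + l\beta)|^p
+ 2 e^{-\eps R p} \, \Psi(x)^p.
\]
The sum has at most $2R/\delta$ terms, and the integral of each of them over $\T^d$ equals $\int_E |f|^p$. If $R$ is so large that $C_\eps e^{-\eps R} \le 1/8$, then integration over $G(\beta, R)$ yields \eqref{eq:sampling}.
\end{proof}


\section{Construction of the spectrum}

\subsection{}
We can now prove \thmref{thm:main}. It suffices to find, for $0 < \eps < 1/2$, a suitable set $\Lambda$ with $D(\Lambda) \ge (1-2\eps)\delta$, where $\delta = m(E)$. For $j = 1,2,\dots$, let
\[
p_j = 2 - 1/j, \quad \tau_j = 2^{-j} \eps, \quad \eta_j = \eta(p_j, \tau_j),
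\]
where $\eta$ is given by \lemref{lem:small}. Choose $R_j$ so large that both lemmas of Section~\ref{sec:sampling} apply and $18/(\eps^2 R_j) \le 2^{-j-1} \eta_j$. These numbers depend only on $j$ and $\eps$. By \lemref{lem:typical},
\[
\int_{\T^d} \sum_{j=1}^\infty \eta_j^{-1} \, m \big( \T^d \setminus G(\beta, R_j) \big) \, d\beta \le \frac12.
\]
So there is one point $\beta_0 \in \T^d$ such that the sets $G_j = G(\beta_0, R_j)$ satisfy $m(\T^d \setminus G_j) \le \eta_j$ for all $j$.

For each $j$ we apply \lemref{lem:small} to the set $\T^d \setminus G_j$, with the parameters $p_j$ and $\tau_j$. Let $(\beta_i, \rho_i)$, $i \ge 1$, be an enumeration of all the pairs obtained in this way. Then $\sum_{i \ge 1} \rho_i \le \sum_j \tau_j = \eps$. Put $\rho_0 = (1-\eps)\delta$, and define $\Lambda$ by \eqref{eq:lambda}, with the phases provided by \lemref{lem:density}. We have
\[
D(\Lambda) \ge (1-\eps)^2 \delta \ge (1-2\eps)\delta.
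\]

Given $1 \le p < 2$, take the smallest $j$ with $p \le p_j$, and let $f \in \Pol(\Lambda)$. We estimate the integral of $|f|^p$ over $G_j$ by \eqref{eq:sampling}, and over its complement by \eqref{eq:small}. Since $\tau_j \le 1/4$, this gives
\[
\|f\|_p^p \le \frac{4 R_j A(R_j)^2}{\delta} \int_E |f|^p + \frac12 \|f\|_p^p.
\]
Thus \eqref{eq:main} holds with the constant $8 R_j A(R_j)^2$, which depends only on $p$ and $\eps$. \thmref{thm:main} is proved.
\qed

\subsection{}
Next we deduce \thmref{thm:ext}. If $m(E) \ge 1-\eps$, we take $\Sigma = \Z^d$ and extend $h$ by zero. Otherwise the set $E' = \T^d \setminus E$ has measure greater than $\eps$. Let $\Lambda$ be given by \thmref{thm:main} for $E'$, and let $\Sigma = \Z^d \setminus \Lambda$. Then
\[
D(\Sigma) \le 1 - (1-\eps)(1 - m(E)) \le m(E) + \eps.
\]
Let $h \in L^q(E)$, and let $p \in [1,2)$ be the exponent conjugate to $q$. By \eqref{eq:main},
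\[
\Big| \int_E f \, \overline{h} \Big| \le \|h\|_{L^q(E)} \|f\|_p
\le C \|h\|_{L^q(E)} \|f\|_{L^p(E')}, \quad f \in \Pol(\Lambda),
\]
where $C$ depends only on $q$ and $\eps$. The Hahn--Banach theorem provides $g \in L^q(E')$ with $\|g\|_{L^q(E')} \le C \|h\|_{L^q(E)}$, such that $\int_{E'} f \overline{g} = \int_E f \overline{h}$ for all $f \in \Pol(\Lambda)$. Let $H$ be equal to $h$ on $E$, and to $-g$ on $E'$. Then $\ft{H}$ vanishes on $\Lambda$, so $H$ is the required extension.
\qed


\section{Sharpness}
\label{sec:sharp}

The two facts below are essentially known. We include short proofs, to show that neither the density nor the restriction to $p \le 2$ can be improved in any dimension.

\subsection{}
The first is a density theorem of Landau type. The argument is in the spirit of \cite{NO12}, and uses the same average over modulations as \cite[Section 6]{LT26}.

\begin{prop}
If \eqref{eq:iso} holds for some $1 \le p \le 2$, then
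\[
\limsup_{N \to \infty} |\Lambda \cap I_N| / |I_N| \le m(E).
\]
\end{prop}

\begin{proof}
All inner products in this proof are taken in $L^2(E)$. Let $\Gamma = \Lambda \cap I_N$. For $f \in \Pol(\Gamma)$ and $\lambda \in \Gamma$ we have $|\ft{f}(\lambda)| \le \|f\|_p \le C \|f\|_{L^2(E)}$. Hence the system $\{e_\lambda\}$, $\lambda \in \Gamma$, has in its span a biorthogonal system $\{g_\lambda\}$ with $\|g_\lambda\|_{L^2(E)} \le C$. The orthogonal projection onto this span is $Ph = \sum_\lambda \dotprod{h}{g_\lambda} e_\lambda$, and by Parseval's identity,
\[
\sum_{n \in \Z^d} \dotprod{P e_n}{e_n}
= \sum_{\lambda \in \Gamma} \sum_{n \in \Z^d} \dotprod{e_n}{g_\lambda} \dotprod{e_\lambda}{e_n} = |\Gamma|.
\]
Every term on the left is at most $m(E)$. By the Cauchy--Schwarz inequality, the terms with $n \notin I_{N+M}$ contribute at most $C \sigma_M |\Gamma|$, where $\sigma_M^2 = \sum_{n \notin I_M} |\ft{\1}_E(n)|^2$. Thus $(1 - C\sigma_M) |\Gamma| \le m(E) |I_{N+M}|$. We let $N \to \infty$ and then $M \to \infty$.
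\end{proof}

\subsection{}
The second is a special case of the obstruction found in \cite{BT87}.

\begin{prop}
If $E \subset \T^d$ is closed and nowhere dense, $2 < p < \infty$, and $D(\Lambda) > 0$, then \eqref{eq:iso} fails.
\end{prop}

\begin{proof}
Let $f_N = \sum_{n \in \Lambda \cap I_N} e_n$ and $M = |I_N|$. Then $\|f_N\|_2^2 \le M$ and $|\nabla f_N| \le C_d N M$, while $f_N(0) \ge \frac12 D(\Lambda) M$ for large $N$. Hence $\|f_N\|_p^p \ge c M^{p-1}$, where $c>0$ does not depend on $N$.

Fix $0 < \tau < 1$. If $|f_N(x)| > \tau M$, then $|f_N| > \tau M/2$ on the ball of radius $\tau/(2C_d N)$ around $x$. Such a ball contributes at least $c(\tau,d) M$ to $\|f_N\|_2^2$. So the set $\{|f_N| > \tau M\}$ can be covered by a bounded number of balls of radius $O(1/N)$. Along a subsequence, their centers converge to the points of a finite set $X$. As $E$ is nowhere dense, there is $t$ such that $X + t$ is disjoint from $E$. As $E$ is closed, $|f_N(x-t)| \le \tau M$ on $E$ for all large $N$ in the subsequence. Then
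\[
\int_E |f_N(x-t)|^p \, dx \le (\tau M)^{p-2} \|f_N\|_2^2 \le c^{-1} \tau^{p-2} \|f_N\|_p^p.
\]
The translate of $f_N$ belongs to $\Pol(\Lambda)$, and $\tau$ is arbitrarily small, so \eqref{eq:iso} cannot hold.
\end{proof}

\subsection{}
Our construction gives no control over the gaps of $\Lambda$. We do not know whether for $1 \le p < 2$ every set $E \subset \T$ of positive measure admits a spectrum with bounded gaps, as it does for $p=2$.


\end{document}
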